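\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Sharp asymptotics for the fractional first eigenvalue]{Sharp asymptotics for the evolution problem associated with the fractional first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the parabolic Dirichlet problem for the infimum of the one-dimensional fractional Laplacians of order $s$, for every $s\in(0,1)$. In a bounded convex domain the problem is well posed for all bounded continuous data if and only if the domain is strictly convex. In that case a principal eigenpair $(\mu_1,\varphi_1)$ exists, and solutions approach the $s$-convex envelope at the optimal rate $e^{-\mu_1t}$. For zero exterior datum, $e^{\mu_1t}u$ converges to an eigenfunction or to zero. We also answer the question of whether $\mu_1$ is simple. It is simple in planar $\mathcal C^1$ domains and in centrally symmetric domains, but in every dimension $N\ge3$ simplicity fails in some analytic uniformly convex domain.

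\smallskip
\noindent\textbf{2020 AMS Subj. Class.} 35K55, 35D40, 35R11, 35B40, 35P30
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long time behavior of the solutions to
\begin{equation}\label{ev}
\begin{cases}
u_t=\Lambda_1^su&\text{in }\Omega\times(0,\infty),\\
u=g&\text{in }(\R^N\setminus\Omega)\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\R^N,
\end{cases}
\end{equation}
where $N\ge2$, $s\in(0,1)$, and
\[
\Lambda_1^su\coloneqq\inf_{\theta\in\mathbb S^{N-1}}\I_\theta u,\qquad
\I_\theta u(x)\coloneqq\int_\R\big(u(x+\tau\theta)-u(x)\big)\,d\nu(\tau),\qquad
d\nu\coloneqq\frac{d\tau}{|\tau|^{1+2s}}.
\]
Integrals are principal values. We always assume that $u_0$ is bounded and continuous and that $g=u_0$ outside $\Omega$. The set $\Omega$ is bounded, open and convex. We call it \emph{strictly convex} if $\partial\Omega$ contains no segment. We call it \emph{uniformly convex} if, for some $R$, every point of $\partial\Omega$ lies on a sphere of radius $R$ that encloses $\Omega$.

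The operator $\Lambda_1^s$ is one of the fractional truncated Laplacians of Birindelli, Galise and Topp \cite{BGT}. Del Pezzo, Quaas and Rossi \cite{DQR} showed that, in strictly convex $\mathcal C^2$ domains, the $s$-convex envelope of $g$ is the solution to
\begin{equation}\label{env}
\Lambda_1^sz=0\ \text{ in }\Omega,\qquad z=g\ \text{ in }\R^N\setminus\Omega.
\end{equation}
Problem \eqref{ev} was studied by Barrios, Del Pezzo, Quaas and Rossi \cite{BDQR}, after the work \cite{BER} on its local counterpart. In $\mathcal C^2$ domains with positive curvatures, and assuming $\Lambda_1^su_0\in L^\infty(\Omega)$, they proved that \eqref{ev} is well posed. For $s>1/2$ they obtained a negative solution to
\begin{equation}\label{eig}
-\Lambda_1^s\varphi_1=\mu_1\varphi_1\ \text{ in }\Omega,\qquad\varphi_1=0\ \text{ in }\R^N\setminus\Omega,
\end{equation}
and showed that $\|u(\cdot,t)-z\|_\infty\le Ce^{-\mu t}$, where $\mu$ is the eigenvalue of a strictly larger domain. They reached the rate $\mu_1$ for $g\equiv0$ and compactly supported $u_0$, and they left the simplicity of $\mu_1$ as an open problem. Birindelli, Galise and Schiera \cite[Theorem 8.1]{BGS} constructed an eigenfunction in $\mathcal C^{2s-1}(\Ob)$, also for $s>1/2$ and uniformly convex $\Omega$. We know of no existence result for \eqref{eig} when $s\le1/2$.

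All our results hold for every $s\in(0,1)$. The first one identifies the convex domains in which \eqref{ev} is well posed.

\begin{theorem}\label{T1}
If $\Omega$ is strictly convex, then \eqref{ev} and \eqref{env} have unique viscosity solutions, and the comparison principle holds. If $\Omega$ is not strictly convex, then \eqref{ev} has no continuous solution for some smooth $u_0$.
\end{theorem}

Next we solve the eigenvalue problem.

\begin{theorem}\label{T2}
Let $\Omega$ be strictly convex. There is exactly one number $\mu_1$ for which \eqref{eig} has a continuous solution that is negative in $\Omega$, and $\mu_1>0$. There is such a solution in $\mathcal C^\gamma_{\rm loc}(\Omega)$ for every $\gamma<1$. If $\Omega$ is uniformly convex, this solution belongs to $\mathcal C^s(\R^N)$.
\end{theorem}

The exponent $s$ is optimal, already in a ball. Our main result is the following.

\begin{theorem}\label{T3}
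Let $\Omega$ be strictly convex, and let $u$ and $z$ solve \eqref{ev} and \eqref{env}.
\begin{enumerate}[\rm(i)]
\item There is $C=C(s,\Omega)$ such that
\[
\|u(\cdot,t)-z\|_\infty\le Ce^{-\mu_1t}\|u_0-z\|_\infty,\qquad t>0.
\]
\item If $g\equiv0$, then $e^{\mu_1t}u(\cdot,t)$ converges uniformly as $t\to\infty$. The limit is either zero or a negative solution to \eqref{eig}. It is not zero if $u_0\le0$ and $u_0\not\equiv0$.
\item If $g\equiv0$, then $u(x,t)\le\|u_0\|_\infty\exp(-c\,t^{1/(1-s)})$ with $c=c(s,\Omega)>0$. If moreover $u_0\ge0$ and $u_0\not\equiv0$, then $\|u(\cdot,t)\|_\infty\ge c'\exp(-C't^{1/(1-s)})$ for some $c',C'>0$.
\end{enumerate}
\end{theorem}

By (ii), the rate in (i) cannot be improved, and every nontrivial solution to \eqref{eig} is negative in $\Omega$. The upper bound in (iii) comes from optimizing the Gaussian barrier of \cite{BDQR}; the lower bound shows that the resulting power of $t$ is exact.

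It remains to decide whether the profile in (ii) is unique up to a factor, that is, whether $\mu_1$ is simple. Let $(\lambda,\phi)$ be the first Dirichlet eigenpair of the one-dimensional operator $-\I$ in $(-1,1)$, with $\phi(0)=1$.

\begin{theorem}\label{T4}
\begin{enumerate}[\rm(i)]
\item If $\Omega$ is strictly convex and centrally symmetric, then $\mu_1$ is simple and $\mu_1=\lambda\,(2/\diam\Omega)^{2s}$. In the unit ball, $\varphi_1(x)=-\phi(|x|)$.
\item If $N=2$ and $\Omega$ is strictly convex with $\mathcal C^1$ boundary, then $\mu_1$ is simple.
\item For every $N\ge3$ and $s\in(0,1)$ there is a uniformly convex domain with real analytic boundary in which \eqref{eig} has a continuum of pairwise non-proportional negative solutions.
\end{enumerate}
\end{theorem}

Part (iii) gives a negative answer to the problem raised in \cite{BDQR}, in all the dimensions considered there. We do not treat simplicity in general planar domains with corners. For the local operator, the eigenvalue of the ball and the bound by the diameter appear in \cite{BGI} and \cite{PRS}.

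Let us describe the main difficulty. Both earlier constructions of $\varphi_1$ rest on a H\"older estimate for equations with a bounded right-hand side. We show in Proposition \ref{noreg} that no such estimate exists for $s\le1/2$. We replace it with an estimate of Lasota--Yorke type (Theorem \ref{LY}): up to lower order terms, a H\"older seminorm of the solution decays strictly faster than $e^{-\mu_1t}$. The proof uses a concave penalization, in the spirit of Ishii and Lions \cite{IL}, together with a covariance of the operators $\I_\theta$ under projective maps that follows from the one-dimensional Kelvin transform.

\medskip

The paper is organized as follows. Section \ref{s-pre} collects the basic tools, and Section \ref{s-reg} is devoted to regularity. We prove Theorem \ref{T2} in Section \ref{s-eig}, Theorems \ref{T1} and \ref{T3} in Section \ref{s-ev}, and Theorem \ref{T4} in Section \ref{s-simple}.

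\medskip

We write $D=\diam\Omega$ and $d(x)=\dist(x,\R^N\setminus\Omega)$. A \emph{chord} is a nonempty intersection of a line with $\Omega$. We use $\I_\theta$ also for non-unit vectors, so that $\I_{r\theta}=|r|^{2s}\I_\theta$. The constants $c,C>0$ may change from line to line. Unless stated otherwise, $\Omega$ is strictly convex.

\section{Viscosity solutions and barriers}\label{s-pre}

It is convenient to change sign and work with
\[
\M w\coloneqq\sup_{\theta\in\mathbb S^{N-1}}\I_\theta w=-\Lambda_1^s(-w)
\]
and with the equations
\begin{equation}\label{gen}
w_t=\M w+\mu w+f,\qquad\mu,f\in\R.
\end{equation}
We use the usual notion of viscosity solution \cite{BI,BDQR}, in which the test function replaces $w$ for $|\tau|<\delta$. Subsolutions and supersolutions are defined for all $x\in\R^N$, are bounded on bounded time intervals, and are upper and lower semicontinuous, respectively. Elliptic problems are included as the time-independent case. These notions are stable under bounded, locally uniform convergence.

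If a $\mathcal C^2$ function $\varphi$ touches a subsolution $w$ from above at a point, then $\I_\theta w\in[-\infty,\infty)$ is defined there. It is the decreasing limit, as $\delta\to0$, of the integrals in the definition, and these are upper semicontinuous in $\theta$. By compactness of the sphere, the subsolution condition therefore reads
\[
\varphi_t\le\I_\theta w+\mu w+f\quad\text{at that point, for \emph{some} }\theta\in\mathbb S^{N-1}.
\]
A supersolution touched from below satisfies the opposite inequality for \emph{every} $\theta$.

We use the following classical one-dimensional facts; see \cite{BGR,Bu,RS,SV}. We have $\I(t_+^s)=0$ for $t>0$, and $\I(|t|^{2s-1})=0$ for $t\ne0$. In $(-r,r)$, $\I(r^2-t^2)_+^s$ is a negative constant that does not depend on $r$. The eigenvalue $\lambda$ is simple, and $\phi\in\mathcal C^s(\R)$ is even, and is positive and smooth in $(-1,1)$.

The next two lemmas are adaptations of standard arguments \cite{CS,BGS}.

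\begin{lemma}\label{diff}
\begin{enumerate}[\rm(i)]
\item If $u$ is a subsolution of \eqref{gen} with $f=f_1$ and $v$ is a supersolution with $f=f_2$, then $u-v$ is a subsolution with $f=f_1-f_2$.
\item The mollification at scale $\rho$ of a bounded continuous supersolution of \eqref{gen} in an open set is a classical supersolution at distance greater than $\rho$ from the boundary of that set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u-v-\varphi$ have a strict local maximum at $(x_0,t_0)$. Maximize
\[
u(x,t)-v(y,r)-\varphi(x,t)-\alpha(|x-y|^2+|t-r|^2)
\]
near that point. As $\alpha\to\infty$, both $(x,t)$ and $(y,r)$ tend to $(x_0,t_0)$, and the values of $u$ and $v$ converge \cite{CIL}. Take the direction $\theta_\alpha$ given by the inequality for $u$, use it in the inequality for $v$, and subtract. For $|\tau|<\delta$, maximality bounds the increment of $u$ minus that of $v$ by the increment of $\varphi$. For $|\tau|>\delta$ we apply Fatou's lemma along a subsequence $\theta_\alpha\to\theta$. This gives the subsolution inequality for $u-v$ in the direction $\theta$.

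(ii) The same proof applies to a single linear operator $\I_\theta$. Used with $u=-v_1$ and $v=v_2$, it shows that convex combinations of supersolutions $v_1,v_2$ are supersolutions. A mollification is a bounded, locally uniform limit of convex combinations of translates.
\end{proof}

In particular, if $u$ is a subsolution and $v$ a supersolution of $u_t=\Lambda_1^su$, then $u-v=(-v)-(-u)$ is a subsolution of $w_t=\M w$.

Following Berestycki, Nirenberg and Varadhan \cite{BNV}, we say that $V\in\mathcal C_c^\infty(\R^N)$ is \emph{admissible for $\mu$} if $V\ge0$, $V>0$ in $\Ob$, and $\M V+\mu V\le0$ in $\Omega$. We set
\[
\mu_1\coloneqq\sup\{\mu\colon\text{some $V$ is admissible for }\mu\}.
\]
A cutoff function equal to $1$ near $\Ob$ shows that $\mu_1>0$. Touching $V$ from below, along a chord, with a multiple of a rescaled $\phi$, we get
\begin{equation}\label{chord}
\mu_1\le\lambda r^{-2s}\quad\text{whenever $\Omega$ has a chord of length at least }2r.
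\end{equation}
Dilating slightly about a point of $\Omega$ and then mollifying, we also get
\begin{equation}\label{dil}
0\le v\in\mathcal C_c(\R^N),\quad v>0\ \text{ and }\ \M v+\mu v\le0\ \text{ in }\Omega\quad\Longrightarrow\quad\mu\le\mu_1.
\end{equation}

\begin{lemma}\label{comp}
Let $G\subset\Omega$ be open. Let $u$ be a subsolution and $v$ a supersolution of \eqref{gen} in $G\times(t_0,\infty)$, with $u\le v$ for $x\notin G$ and for $t=t_0$. Then $u\le v$. If $\mu<\mu_1$, comparison also holds for the stationary problem in $\Omega$.
\end{lemma}

\begin{proof}
The function $w=e^{-\mu t}(u-v)$ is a subsolution of $w_t=\M w$. At a positive maximum of $w-\eta/(T-t)$ we would have $0<\eta/(T-t)^2\le\I_\theta w\le0$. Hence $u\le v$.

In the stationary case, take $V$ admissible for some $\mu'>\mu$. The first part gives $u-v\le Ce^{-(\mu'-\mu)t}V$, and we let $t\to\infty$.
\end{proof}

Strict convexity enters through the function
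\[
\kappa(x)\coloneqq-\M\one_\Omega(x)=\inf_{\theta\in\mathbb S^{N-1}}\nu\{\tau\colon x+\tau\theta\notin\Omega\},\qquad x\in\Omega.
\]
We have $\kappa(x)\to\infty$ as $d(x)\to0$. Otherwise $\Omega$ would contain segments of a fixed length whose midpoints tend to $\partial\Omega$, and a limit of these would be a segment in $\partial\Omega$. We fix a nonempty compact set $K\subset\Omega$ such that
\begin{equation}\label{K}
\kappa\ge2\mu_1\quad\text{in }\Omega\setminus K.
\end{equation}

\begin{lemma}\label{bar}
For $p\in\partial\Omega$ and $\eta>0$ there is a bounded lower semicontinuous function $b_{p,\eta}$, vanishing outside $\Omega$, such that $\M b_{p,\eta}\le-1$ in $\Omega$ and
\[
0\le b_{p,\eta}(x)\le\eta+C_\eta|x-p|^s.
\]
The constant $C_\eta$ does not depend on $p$.
\end{lemma}

\begin{proof}
Let $\ell$ be affine with $|\nabla\ell|=1$, $\ell(p)=0$ and $\ell>0$ in $\Omega$, so that $\ell\ge d$ in $\Omega$. We have $\I_\theta\ell_+^s=0$ in $\Omega$, and $\ell$ is nondecreasing along one of the directions $\pm\theta$. Therefore
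\[
\I_\theta(\ell_+^s\one_\Omega)(x)=-\int_{x+\tau\theta\notin\Omega}\ell_+^s(x+\tau\theta)\,d\nu\le-\frac{D^{-2s}}{2s}\,d(x)^s.
\]
Thus $b_{p,\eta}=(\eta+C_\eta\ell_+^s)\one_\Omega$ satisfies $\M b_{p,\eta}\le-\eta\kappa-cC_\eta d^s$. This is at most $-1$ if $C_\eta$ is large.
\end{proof}

\section{Regularity}\label{s-reg}

We first show that the exponent $2s-1$ of \cite{BGS} is optimal for bounded right-hand sides, a point left open in \cite{BDQR}, and that compactness is lost for $s\le1/2$.

\begin{proposition}\label{noreg}
Consider the solutions to $\M u=f$ in $B_1$, $u=0$ outside $B_1$, with $f$ continuous and $|f|\le1$. If $s\le1/2$, they are not equicontinuous at the origin. If $s>1/2$ and $\gamma>2s-1$, they are not bounded in $\mathcal C^\gamma$ in any neighborhood of the origin.
\end{proposition}

\begin{proof}
Let $F$ be smooth, concave and nondecreasing, with $F(t)=t$ for $t\le1/2$ and $F(t)=1$ for $t\ge2$. Let $\Theta=8(1-|x|^2)_+^s$. Given a smooth $G\colon\R\to[1,2]$ with $\I G\le C$ in $(-1,1)$, set
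\[
u(x)=G(x_N)\,F\big(\Theta(x)/G(x_N)\big).
\]
Then $u=G(x_N)$ in a fixed neighborhood of the origin. The map $(p,q)\mapsto pF(q/p)$ is concave, with partial derivatives in $[0,1]$, so $\M u\le C$ in $B_1$. On lines parallel to $e_1$, the function $u-\Theta$ is bounded in $\mathcal C^2$ independently of $G$, so $\M u\ge\I_{e_1}u\ge-C$.

It remains to take for $G$ fine mollifications of
\[
1+\min\Big\{1,\Big(\frac{\eps}{|t|}\Big)^{1-2s}\Big\},\qquad
1+\min\Big\{1,\frac{\log_+(3/|t|)}{\log(3/\eps)}\Big\},\qquad
2-\min\Big\{1,\frac{|t|}3\Big\}^{2s-1}
\]
for $s<1/2$, $s=1/2$ and $s>1/2$, respectively, and to let $\eps\to0$. These are truncations of fundamental solutions, so $\I G\le C$ in $(-1,1)$ uniformly.
\end{proof}

We now turn to the estimate that replaces this compactness. For a function $v$ on $\R^N$, put
\[
\widetilde v(x,\eps)\coloneqq|1+\eps|^{2s-1}\,v\Big(\frac x{1+\eps}\Big),\qquad(x,\eps)\in\R^{N+1},\quad\eps\neq-1.
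\]

\begin{lemma}\label{proj}
Let $v\in\mathcal C_c^\infty(\R^N)$, $\eps\ge0$ and $(\theta,b)\in\R^{N+1}$. Then
\[
\I_{(\theta,b)}\widetilde v(x,\eps)=(1+\eps)^{2s-1}\,\I_{\theta'}v\Big(\frac x{1+\eps}\Big),\qquad\theta'=\frac{(1+\eps)\theta-bx}{(1+\eps)^2}.
\]
\end{lemma}

\begin{proof}
Put $\beta=b/(1+\eps)$ and $\sigma=\tau/(1+\beta\tau)$. Then
\[
\frac{x+\tau\theta}{1+\eps+\tau b}=\frac x{1+\eps}+\sigma\theta',\qquad d\nu(\sigma)=|1+\beta\tau|^{2s-1}\,d\nu(\tau).
\]
The formula follows from this change of variable and the identity $\int(|1+\beta\tau|^{2s-1}-1)\,d\nu=0$. The truncations $|\tau|>\delta$ and $|\sigma|>\delta$ give integrals that differ by $O(\delta^{2-2s})$, so the principal values agree.
\end{proof}

Fix $\gamma\in(0,1)$ and set $a=1/(2D)$. For $|\tau|\le D$ let
\[
k(\tau)\coloneqq\tfrac12\big((1+a\tau)^\gamma+(1-a\tau)^\gamma\big).
\]
The binomial series gives $k(\tau)\le e^{-a_1\tau^2}$ with $a_1=\gamma(1-\gamma)a^2/2$. The next lemma says that inserting $k$ in the kernel strictly raises the principal eigenvalue.

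\begin{lemma}\label{weight}
There are $\delta_0>0$ and a function $W$, smooth near $\Ob$ and with $W\ge1$ in $\Ob$, such that for all $x\in\Omega$ and $\theta\in\mathbb S^{N-1}$,
\[
\mathcal J_\theta W(x)\coloneqq\int_\R\big(k(\tau)(\one_\Omega W)(x+\tau\theta)-W(x)\big)\,d\nu\le-(\mu_1+\delta_0)W(x).
\]
\end{lemma}

\begin{proof}
Let $V$ be admissible for $\mu$, with $V\ge1$ in $\Ob$, and let $W=V^{1-\sigma}$ with $0<\sigma<1$. Apply Young's inequality
\[
r^{1-\sigma}e^{-a_1\tau^2}\le(1-\sigma)r+\sigma e^{-a_1\tau^2/\sigma}
\]
with $r=V(x+\tau\theta)/V(x)$. With $H\coloneqq\int(1-e^{-\tau^2})\,d\nu$ we obtain
\[
\frac{\mathcal J_\theta W}{W}\le(1-\sigma)\frac{\I_\theta V}{V}-\sigma\int_\R(1-e^{-a_1\tau^2/\sigma})\,d\nu\le-(1-\sigma)\mu-Ha_1^s\sigma^{1-s}.
\]
Choose first $\sigma$ so small that $Ha_1^s\sigma^{1-s}>\sigma\mu_1$, and then $\mu$ close to $\mu_1$.
\end{proof}

We measure regularity with
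\[
[v]_\gamma\coloneqq\sup\Big\{\eps^{-\gamma}\Big(v(x)-v\Big(\frac{x+\eps p}{1+\eps}\Big)\Big)\colon x,p\in\Omega,\ 0<\eps\le1\Big\}.
\]
If $d(x),d(y)\ge r$ and $0<|x-y|\le r/2$, the choice $\eps=2|x-y|/r$, $p=y+(y-x)/\eps$ and the symmetric one give
\begin{equation}\label{hol}
|v(x)-v(y)|\le[v]_\gamma\,(2|x-y|/r)^\gamma.
\end{equation}

\begin{theorem}\label{LY}
Let $0\le\mu\le\mu_1$ and $0\le f\le1$. Let $w$ be continuous in $\R^N\times[0,\infty)$, solve \eqref{gen} in $\Omega\times(0,\infty)$, and vanish outside $\Omega$. Assume that $0\le w\le1$, that $w$ is $1$-Lipschitz in $t$, and that $[w(\cdot,0)]_\gamma<\infty$. Then
\[
[w(\cdot,t)]_\gamma\le C\big(1+e^{-\delta_0t}[w(\cdot,0)]_\gamma\big),\qquad C=C(\gamma,s,\Omega).
\]
\end{theorem}

\begin{proof}
Fix $p\in\Omega$ and take it as the origin, so that $|x|\le D$ in $\Ob$. Let
\[
L(t)=L_1+e^{-\delta_0t}[w(\cdot,0)]_\gamma,
\]
with $L_1\ge1$ to be chosen. Since $|(1+\eps)^{2s-1}-1|\le\eps$, it is enough to prove that
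\begin{equation}\label{goal}
w(x,t)\le\widetilde w(x,\eps,t)+L(t)\eps^\gamma W(x)\qquad\text{for }x\in\Ob,\ \eps\ge0,\ t\ge0.
\end{equation}
This is clear if $x\in\partial\Omega$, if $\eps=0$, if $\eps\ge1$, or if $t=0$.

Suppose that \eqref{goal} fails. Let $v$ be a mollification of $w$ at scale $\rho$, where $w$ is extended to $t<0$ as a constant in time. For small $\rho$, the function
\[
e^{-\mu_1t}\big(w-\widetilde v-L\eps^\gamma W\big)
\]
has a positive maximum $m$ at a point $(x,\eps,t)$. This point stays in a compact subset of $\Omega\times(0,1)\times(0,\infty)$ as $\rho\to0$. By Lemma \ref{diff}, we may thus assume that $v$ is a classical supersolution at $(y,t)$, where $y=x/(1+\eps)$.

The function $\widetilde v(\cdot,\eps,\cdot)+L\eps^\gamma W+me^{\mu_1t}$ touches $w$ from above at $(x,t)$. Hence, for some $\theta\in\mathbb S^{N-1}$,
\begin{equation}\label{sub}
\widetilde v_t+L'\eps^\gamma W+m\mu_1e^{\mu_1t}\le\I_\theta w+\mu\big(\widetilde v+L\eps^\gamma W+me^{\mu_1t}\big)+f.
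\end{equation}
We now let $\eps$ vary along the line. For every $\tau$ and both signs,
\begin{align*}
w(x+\tau\theta,t)\le{}&\widetilde v\big(x+\tau\theta,\eps(1\pm a\tau),t\big)\\
&+L\eps^\gamma(1\pm a\tau)^\gamma(\one_\Omega W)(x+\tau\theta)+me^{\mu_1t},
\end{align*}
with equality at $\tau=0$. Indeed, if $x+\tau\theta\in\Omega$, then $|a\tau|\le1/2$ and this is the definition of $m$. Otherwise the left-hand side is zero and the right-hand side is positive. Averaging over the signs and integrating, we get
\[
\I_\theta w\le\frac12\sum_\pm\I_{(\theta,\pm a\eps)}\widetilde v+L\eps^\gamma\mathcal J_\theta W.
\]
The vectors $\theta'_\pm$ given by Lemma \ref{proj} with $b=\pm a\eps$ satisfy $|\theta'_\pm-\theta|\le2\eps$. Since $|v|\le1$, $|v_t|\le1$ and $0\le f\le1$,
\[
\I_{(\theta,\pm a\eps)}\widetilde v\le(1+\eps)^{2s-1}|\theta'_\pm|^{2s}\,(v_t-\mu v-f)(y,t)\le\widetilde v_t-\mu\widetilde v-f+C\eps,
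\]
where $C$ depends only on $s$ and $\mu_1$. Inserting these bounds and Lemma \ref{weight} in \eqref{sub}, we find
\[
\delta_0L_1\eps^\gamma\le(L'+\delta_0L)\eps^\gamma W\le C\eps.
\]
As $\eps<1$, this is impossible if $L_1>C/\delta_0$.
\end{proof}

\section{Eigenvalue problem}\label{s-eig}

\begin{proof}[Proof of Theorem \ref{T2}]
We look for $\psi=-\varphi_1$, a positive solution to $\M\psi+\mu_1\psi=0$.

\smallskip
\noindent\emph{Step 1: approximation.} For $0<\mu<\mu_1$ consider
\[
\M\psi_\mu+\mu\psi_\mu+1=0\ \text{ in }\Omega,\qquad\psi_\mu=0\ \text{ in }\R^N\setminus\Omega.
\]
Zero is a subsolution, and a large multiple of a function admissible for some $\mu'>\mu$ is a supersolution. By Lemma \ref{comp}, the nonnegative subsolutions are uniformly bounded, and hence they lie below a fixed multiple of every $b_{p,\eta}$. Perron's method (see \cite{BI,CIL} and \cite[Section 5]{BGS}) gives a continuous solution $\psi_\mu\ge0$. It cannot vanish in $\Omega$, because $\I_\theta\psi_\mu\ge0$ at a zero.

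Let $M_\mu=\max\psi_\mu$. Then $\M\psi_\mu+(\mu+1/M_\mu)\psi_\mu\le0$, so \eqref{dil} gives $1/M_\mu\le\mu_1-\mu$.

\smallskip
\noindent\emph{Step 2: compactness.} For $p\in\Omega$ and $0<\eps\le1$, the function $v(x)=\psi_\mu\big(\frac{x+\eps p}{1+\eps}\big)$ satisfies
\[
\M v+\mu v+1\le A\eps\quad\text{in }\Omega,\qquad A=2(\mu M_\mu+1).
\]
Lemmas \ref{diff} and \ref{comp} give $\psi_\mu-v\le A\eps\psi_\mu$. In particular, $[\psi_\mu]_\gamma<\infty$.

For $\mu$ close to $\mu_1$ we apply Theorem \ref{LY} to the stationary solution $w_\mu=\psi_\mu/M_\mu$, with $f=1/M_\mu$, and let $t\to\infty$. We get $[w_\mu]_\gamma\le C$ independently of $\mu$. Moreover, $w_\mu\le(\mu_1+1)b_{p,\eta}$ for all $p$ and $\eta$.

By \eqref{hol}, a subsequence converges uniformly as $\mu\to\mu_1$. The limit $\psi\ge0$ satisfies $\M\psi+\mu_1\psi=0$ in $\Omega$, $\max\psi=1$, and $[\psi]_\gamma<\infty$ for every $\gamma<1$. At a zero of $\psi$ in $\Omega$ we would have $\I_\theta\psi\le0$ for every $\theta$, forcing $\psi\equiv0$. Thus $\psi>0$ in $\Omega$.

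If a number $\mu$ has a positive eigenfunction, then $\mu\le\mu_1$ by \eqref{dil}, and $\mu<\mu_1$ is excluded by Lemma \ref{comp}.

\smallskip
\noindent\emph{Step 3: regularity up to the boundary.} Let $\Omega$ be uniformly convex. Comparison with multiples of $(R^2-|x-y|^2)_+^s$, for the enclosing balls $B_R(y)$, gives $\psi\le Cd^s$. For small $h\in\R^N$ let $E=\psi(\cdot+h)-\psi$ and $G=\Omega\cap(\Omega-h)$. Then $\M E+\mu_1E\ge0$ in $G$. By the bound on $\psi$ and by \eqref{hol} with $\gamma=s$, we have $E\le A\coloneqq C|h|^s$ outside $G$ and in $K$. If $\max E=E(x)>A$, then $x\in G\setminus K$ and, for some $\theta$,
\[
0\le\I_\theta E(x)+\mu_1E(x)\le-\kappa(x)\big(E(x)-A\big)+\mu_1E(x).
\]
By \eqref{K}, $E(x)\le2A$. Hence $\psi\in\mathcal C^s(\R^N)$.
\end{proof}

The following lemma allows us to compare a subsolution with an eigenfunction without any Hopf lemma.

\begin{lemma}\label{ratio}
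Let $\psi$ be a positive eigenfunction. Let $E$ be a bounded subsolution of $E_t=\M E+\mu_1E$ in $\Omega\times\R$ that vanishes outside $\Omega$. If $m\ge0$ and $E\le m\psi$ in $K\times\R$, then $E\le m\psi$ everywhere.
\end{lemma}

\begin{proof}
By \eqref{K}, $e^{-\mu_1(t-T)}\one_\Omega$ is a supersolution in $\Omega\setminus K$. Therefore $E-m\psi\le Ce^{-\mu_1(t-T)}$ for $t>T$. Now let $T\to-\infty$.
\end{proof}

\section{Evolution problem}\label{s-ev}

\begin{proof}[Proof of Theorem \ref{T1}]
Comparison and uniqueness follow from Lemma \ref{comp} by changing sign.

For existence, fix $x_0\in\R^N$ and $\eta>0$. Take $\zeta\ge u_0$, bounded together with its first and second derivatives, such that $\zeta(x_0)\le u_0(x_0)+\eta$. For large $C$, the functions $\zeta+Ct$ and $\zeta+Cb_{p,\eta}$ are supersolutions that lie above the data; we take $p=x_0$ when $x_0\in\partial\Omega$. Subsolutions are built symmetrically. These barriers force both semicontinuous envelopes of the Perron solution to take the initial and exterior data. By comparison, the envelopes coincide. The stationary barriers solve \eqref{env} in the same way.

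Suppose now that $\partial\Omega$ contains a segment with midpoint $p$ and direction $\theta$. The line $p+\R\theta$ does not meet $\Omega$. Assume that $u$ is a continuous solution with $u_0=e^{-|x-p|^2}$. By convexity, there are points $p_n\to p$ that are midpoints of segments in $\Omega$ with direction $\theta$ and a fixed length. Maximize
\[
u(x,t)-(t-1)^2-\alpha\dist(x,p_n+\R\theta)^2.
\]
If $n$ and then $\alpha$ are large, the maximum point $(x,t)$ is close to $(p,1)$ and $x\in\Omega$. At this point,
\[
2(t-1)\le\I_\theta u(x,t)\le\int_{|\tau|>1}\big(u(x+\tau\theta,t)-u(x,t)\big)\,d\nu.
\]
In the limit we get $0\le\int_{|\tau|>1}(e^{-\tau^2}-1)\,d\nu$, which is false.
\end{proof}

The operator $\Lambda_1^s$ has no strong minimum principle in space \cite{BGT}. However, positivity does propagate in time.

\begin{lemma}\label{persist}
Let $\zeta\ge0$ be a continuous supersolution of $\zeta_t=\Lambda_1^s\zeta$ in $\Omega\times(0,\infty)$, with $\zeta(x_0,0)>0$ at some $x_0\in\Omega$. Then there are $c,C>0$ such that $\zeta(x_0,T)\ge c\exp(-CT^{1/(1-s)})$ for all $T>0$.
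\end{lemma}

\begin{proof}
Take $B_r(x_0)\subset\Omega$ in which $\zeta(\cdot,0)$ has a positive lower bound, and set
\[
q=r^2-\frac{r^2t}{2T}-|x-x_0|^2.
\]
By convexity of $q\mapsto q_+^3$, for every $\theta$ we have
\[
\I_\theta q_+^3\ge\int_\R\big((q-\tau^2)_+^3-q_+^3\big)\,d\nu=-c_1q_+^{3-s}.
\]
Thus $e^{-At}q_+^3$ is a subsolution provided that $c_1q^{1-s}\le Aq+3r^2/(2T)$ for all $q>0$. This holds with $A=CT^{s/(1-s)}$. We conclude by comparing $\zeta$ with a small multiple of this subsolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Let $\psi$ be the eigenfunction of Section \ref{s-eig}, let $C_0=2/\min_K\psi$, and set
\[
Z=C_0(1-e^{-\mu_1t})\psi+e^{-\mu_1t}\one_\Omega.
\]
By \eqref{K},
\[
Z_t-\M Z-\mu_1Z\ge e^{-\mu_1t}(C_0\mu_1\psi-2\mu_1+\kappa)\ge0\quad\text{in }\Omega.
\]
Let $u$ and $u'$ be two solutions with the same exterior datum. The functions $\pm(u-u')$ are subsolutions of $w_t=\M w$, so
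\begin{equation}\label{decay}
e^{\mu_1t}|u-u'|\le\big(C_0\psi+e^{-\mu_1t}\big)\|u_0-u_0'\|_\infty.
\end{equation}
Taking $u'=z$ proves (i).

\smallskip
(iii) Assume that $0\in\Omega$. As in \cite{BDQR}, choosing $\theta\perp x$ shows that $\exp(-k|x|^2-Hk^st)$ is a supersolution for every $k>0$. Therefore $u\le\|u_0\|_\infty\exp(kD^2-Hk^st)$. The choice $k=(sHt/D^2)^{1/(1-s)}$ gives the upper bound. The lower bound is Lemma \ref{persist}.

\smallskip
(ii) For $v_0=-u_0$ write $T_tv_0=-e^{\mu_1t}u(\cdot,t)$. This is an order preserving, positively homogeneous semigroup whose orbits solve $w_t=\M w+\mu_1w$. By \eqref{decay},
\begin{equation}\label{lip}
\|T_tv_0-T_tv_0'\|_\infty\le C_1\|v_0-v_0'\|_\infty,\qquad C_1=C_0+1.
\end{equation}

\noindent\emph{Step 1: $0\le v_0\in\mathcal C_c^\infty(\Omega)$.} Let $w(\cdot,t)=T_tv_0$. The barriers $u_0\pm Ct$ give $\|T_hv_0-v_0\|_\infty\le Ch$ for $h\le1$. By \eqref{lip}, $w$ is bounded and Lipschitz in $t$. Theorem \ref{LY}, applied to a multiple of $w$, bounds $[w(\cdot,t)]_\gamma$, and \eqref{decay} controls $w$ near $\partial\Omega$. Hence, for some $t_n\to\infty$, the translates $w(\cdot,t_n+\cdot)$ converge, uniformly on $\R^N\times[-T,T]$ for every $T$, to a solution $w_\infty$ in $\Omega\times\R$. This solution is uniformly continuous and $0\le w_\infty\le C\psi$.

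We claim that $w_\infty$ is stationary. Fix $h\in\R$ and let
\[
E(x,t)=w_\infty(x,t+h)-w_\infty(x,t),\qquad m=\sup_{K\times\R}E/\psi.
\]
By Lemma \ref{diff}, $E$ is a subsolution. Suppose that $m>0$. Lemma \ref{ratio} gives $E\le m\psi$ everywhere. Replacing $w_\infty$ by a limit of its time translates, we may assume that equality holds at a point $(x_0,0)$ with $x_0\in K$. The function $\zeta=m\psi-E\ge0$ satisfies
\[
\zeta_t\ge\Lambda_1^s\zeta+\mu_1\zeta\ge\Lambda_1^s\zeta,\qquad\zeta(x_0,0)=0.
\]
By Lemma \ref{persist}, $\zeta(x_0,t)=0$ for all $t\le0$. That is,
\[
w_\infty(x_0,t+h)-w_\infty(x_0,t)=m\psi(x_0)>0\qquad\text{for all }t\le0,
\]
which contradicts the boundedness of $w_\infty$. So $m\le0$, and Lemma \ref{ratio} gives $E\le0$. Since $h\in\R$ is arbitrary, the claim follows.

Thus $w_\infty$ is a fixed point of $T_t$. By \eqref{lip}, the convergence along $t_n$ implies $T_tv_0\to w_\infty$ as $t\to\infty$.

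\smallskip
\noindent\emph{Step 2: general data.} By \eqref{lip} and density, $T_tv_0$ converges for every $v_0\ge0$. For arbitrary $v_0$, part (iii) shows that $\|(T_\tau v_0)_-\|_\infty\to0$ as $\tau\to\infty$. The orbit $t\mapsto T_{t+\tau}v_0$ stays within $C_1\|(T_\tau v_0)_-\|_\infty$ of the convergent orbit of $(T_\tau v_0)_+$. Hence $T_tv_0$ converges. The limit is a nonnegative stationary solution, so it is either zero or positive in $\Omega$, as in Section \ref{s-eig}.

\smallskip
\noindent\emph{Step 3: $v_0\ge0$, $v_0\not\equiv0$.} By Lemma \ref{persist}, $T_1v_0\not\equiv0$. Testing with zero at a vanishing point shows that $T_1v_0>0$ in $\Omega$. Let $\eta=1/(2C_1)$. The function $(\psi-\eta)_+$ has compact support in $\Omega$, so it is bounded by $CT_1v_0$. By \eqref{lip},
\[
\psi=T_t\psi\le T_t(\psi-\eta)_++C_1\eta\le CT_{t+1}v_0+\tfrac12.
\]
Since $\max\psi=1$, the limit is not zero.
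\end{proof}

\begin{remark}
Every eigenfunction has the regularity stated in Theorem \ref{T2}. Indeed, by \eqref{lip} a positive eigenfunction is a uniform limit of eigenfunctions $w_\infty$ obtained in Step 1. These satisfy $[w_\infty]_\gamma<\infty$, and then $[w_\infty]_\gamma\le C\|w_\infty\|_\infty$ by Theorem \ref{LY}.
\end{remark}

\section{Simplicity of the first eigenvalue}\label{s-simple}

We begin with the ball. Let $\Phi(x)\coloneqq\phi(|x|)$.

\begin{lemma}\label{ball}
The function $\phi$ is decreasing in $[0,1]$, and $\phi(t)\ge c(1-t^2)_+^s$. There is a nondecreasing function $\omega\ge0$, positive in $(0,1)$, such that for $|x|<1$ and $\theta\in\mathbb S^{N-1}$,
\[
\I_\theta\Phi(x)\le-\lambda\Phi(x)-\omega(r),\qquad r=\dist(0,x+\R\theta).
\]
\end{lemma}

\begin{proof}
By Riesz's formula \cite{BGR,Bu}, the Green function of $(-1,1)$ is
\[
\mathcal G(x,y)=c\int_0^{(1-x^2)(1-y^2)}t^{s-1}\big(t+|x-y|^2\big)^{-1/2}\,dt.
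\]
The substitution $t=(\rho^2-x^2)(\rho^2-y^2)/\rho^2$ turns it into
\[
\mathcal G(x,y)=2c\int_{\max\{|x|,|y|\}}^1(\rho^2-x^2)^{s-1}(\rho^2-y^2)^{s-1}\rho^{-2s}(\rho^2+xy)\,d\rho.
\]
Let $f\ge0$ be continuous, even, and nonincreasing in $[0,1]$. Then $A(\rho)=\int_{-1}^1(1-y^2)^{s-1}f(\rho y)\,dy$ is nonincreasing, and integration by parts gives
\begin{align*}
\mathcal Gf(x)&=2c\int_{|x|}^1(\rho^2-x^2)^{s-1}\rho A(\rho)\,d\rho\\
&=\frac cs\Big(A(1)(1-x^2)^s-\int_{|x|}^1(\rho^2-x^2)^s\,dA(\rho)\Big).
\end{align*}
So $\mathcal G$ preserves this class of functions. The class contains $\phi$, which is a multiple of $\lim_n\lambda^n\mathcal G^n1$. For $f=\phi$ we have $A(1)>0$. The formula then gives the lower bound for $\phi$ and shows that $\phi$, and hence $A$, is strictly decreasing. Therefore
\[
\Phi=\int_{(0,1]}w_\rho\,dm(\rho),\qquad w_\rho(x)=(\rho^2-|x|^2)_+^s,
\]
where the finite measure $m\ge0$ charges every interval and has a continuous density in $(0,1)$.

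For $x=0$ the inequality is the equation for $\phi$, with $\omega(0)=0$. Let $x\ne0$ and $\hat x=x/|x|$. We may apply $\I_\theta$ under the integral sign, because the second differences of $w_\rho$ at $x$ have $L^1(\nu)$ norm at most $C\big||x|-\rho\big|^{-s}$. If $\rho>|x|$, then $\I_\theta w_\rho(x)$ does not depend on $\theta$. If $\rho<|x|$, then
\[
\I_\theta w_\rho(x)=\int_0^\infty\big(\rho^2-|x|^2+2\tau|x\cdot\theta|-\tau^2\big)_+^s\,d\nu.
\]
This is largest for $\theta=\hat x$, and it vanishes when $\rho<r$. Since $\I_{\hat x}\Phi=-\lambda\Phi$, the lemma follows with
\[
\omega(r)=2^{-1-2s}\int_{(0,r)}\int_{-\rho}^\rho(\rho^2-t^2)^s\,dt\,dm(\rho).\qedhere
\]
\end{proof}

Let $\psi_1,\psi_2$ be positive eigenfunctions. By Lemma \ref{ratio}, the quotient $\psi_1/\psi_2$ attains its maximum on a set $Z^+\subset\Omega$ and its minimum on a set $Z^-\subset\Omega$. Both sets are relatively closed, and they are disjoint unless $\psi_1$ and $\psi_2$ are proportional. They play a role similar to that of Aubry sets in weak KAM theory.

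\begin{lemma}\label{crit}
Let $Z$ be $Z^+$ or $Z^-$.
\begin{enumerate}[\rm(i)]
\item Every point of $Z$ lies on a chord contained in $Z$.
\item Let $Y\neq\emptyset$ be relatively open and closed in $Z$. Let $U\ge0$ be bounded and continuous in $\R^N$, and positive and $\mathcal C^2$ near $\overline Y$. Then there is a chord in $Y$, through a point $x_0$ and with direction $\theta$, such that
\[
\I_\theta(\one_\Omega U)(x_0)+\mu_1U(x_0)\ge0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may take $Z=Z^+$. Let $\zeta=m\psi_2-\psi_1\ge0$, where $m=\max\psi_1/\psi_2$. By Lemma \ref{diff}, $-\zeta$ and $\zeta_k=\psi_1-k\zeta$, $k>0$, are subsolutions of $\M w+\mu_1w=0$. At a point of $Z$ we get $\I_\theta\zeta\le0$ for some $\theta$, so $\zeta$ vanishes on that line. This proves (i).

For (ii), multiply $U$ by a constant so that $\psi_1\le U$ in $Y$, with equality at some $x_0\in Y$. Let $\varphi=U+|x-x_0|^2$. Take a small closed ball centered at $x_0$ in which $Z$ coincides with $Y$, and let $x_k$ maximize $\zeta_k-\varphi$ in it. Then $x_k\to x_0$ and $\zeta_k(x_k)\to\psi_1(x_0)$. Along a subsequence there are directions $\theta_k\to\theta$ such that, for every small $\delta$,
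\begin{align*}
k\int_{|\tau|>\delta}\zeta(x_k+\tau\theta_k)\,d\nu\le{}&\int_{|\tau|<\delta}\big(\varphi(x_k+\tau\theta_k)-\varphi(x_k)\big)\,d\nu\\
&+\int_{|\tau|>\delta}\big(\psi_1(x_k+\tau\theta_k)-\zeta_k(x_k)\big)\,d\nu+\mu_1\zeta_k(x_k).
\end{align*}
The right-hand side is bounded in $k$, so $\zeta=0$ on $x_0+\R\theta$. The corresponding chord lies in $Z$ and, being connected, in $Y$. Hence $\psi_1\le\one_\Omega U$ on this line. Since the left-hand side is nonnegative, we conclude by letting $k\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}\,{\rm(i)}]
Let $\Omega=-\Omega$ and $R=D/2$, so that $\Omega\subset B_R$. Lemma \ref{ball}, \eqref{dil} and \eqref{chord} give $\mu_1=\lambda R^{-2s}$. They also show that $\Phi$ is an eigenfunction of the unit ball.

Suppose that $0\notin Z^+$. The lines that carry chords of $Z^+$ then stay at a positive distance from the origin. For $R'>R$ close to $R$, the function $U=\Phi(\cdot/R')$ contradicts Lemma \ref{crit}\,(ii), because of the term $\omega$ in Lemma \ref{ball}. Thus $0\in Z^+$, and likewise $0\in Z^-$. Hence $\psi_1/\psi_2$ is constant.
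\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}\,{\rm(ii)}]
Suppose that $Z^+$ and $Z^-$ are disjoint, and write $Z=Z^+\cup Z^-$.

\smallskip
\noindent\emph{Step 1: separation.} We find a chord $(a,b)$ and nonempty sets $Y^\pm$, relatively open and closed in $Z^\pm$, that lie in opposite closed half-planes bounded by the line $ab$.

Since $Z$ is a union of chords and $N=2$, the components of $\Omega\setminus Z$ are convex. Choose $p^\pm\in Z^\pm$ such that the open segment between them misses $Z$, and let $Q$ be the component that contains this segment. The component of $\partial Q\cap\Omega$ through $p^+$ lies in $Z^+$, so it misses $p^-$. It is therefore an open arc with distinct endpoints $a,b\in\partial\Omega$.

If $(a,b)\subset Q$, this chord misses $Z$ and separates $p^+$ from $p^-$. We let $Y^\pm$ be the part of $Z^\pm$ on the side of $p^\pm$.

Otherwise $(a,b)\subset\partial Q$ is one of the two arcs of $\partial Q$ between $a$ and $b$. Exchanging the signs if necessary, we have $p^+\in(a,b)\subset Z^+$. Points close to $(a,b)$ on the side of $Q$ belong to $Q$. We let $Y^-$ be the part of $Z^-$ on that open side, and $Y^+$ the part of $Z^+$ in the opposite closed half-plane.

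\smallskip
\noindent\emph{Step 2: reduction to a claim.} The outward normal $n$ is a homeomorphism from $\partial\Omega$ onto $\mathbb S^1$. For $e\in\mathbb S^1$, let $S_e$ be the chord joining the two points where $n\perp e$. We claim that, for $Y=Y^\pm$,
\begin{equation}\label{claim}
n\cdot e\ge0\ \text{ on }\overline Y\cap\partial\Omega\quad\Longrightarrow\quad S_e\subset Y.
\end{equation}
This gives a contradiction. If $n(a)=-n(b)$, the claim puts $(a,b)$ in both $Y^+$ and $Y^-$. If not, there is $e$ such that $n\cdot e>0$ on one of the two closed arcs of $\partial\Omega$ between $a$ and $b$, and the corresponding set $Y$ cannot contain $S_e$.

\smallskip
\noindent\emph{Step 3: proof of \eqref{claim}.} Take $e=e_2$ and put the origin at the midpoint of $S_e$. Then $\Omega$ lies in a strip $\{|x_1|<r\}$, and $\Ob$ meets the boundary of the strip only at the endpoints of $S_e$. By \eqref{chord}, $\mu_1\le\lambda r^{-2s}$. Suppose that $S_e\not\subset Y$. Below, $(x,\theta)$ ranges over the pairs whose chord lies in $Y$.

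For $r'>r$, the function $U_0=\phi(x_1/r')$ satisfies
\[
\I_\theta(\one_\Omega U_0)(x)\le-\lambda(r')^{-2s}|\theta_1|^{2s}U_0(x)-\int_{x+\tau\theta\notin\Omega}\phi\Big(\frac{x_1+\tau\theta_1}r\Big)\,d\nu.
\]
For $|\theta_2|\le1/2$, the last integral has a positive lower bound. Otherwise, by Fatou's lemma, a limit line would cross the strip inside $\Ob$. It would then be the line of $S_e$, and $S_e\subset Y$ because $Y$ is relatively closed. Since $|\theta_1|^{2s}\ge1-\theta_2^2$, we can fix $r'$ close to $r$ and constants $\delta,A>0$ such that, for all the pairs,
\begin{equation}\label{U0}
\I_\theta(\one_\Omega U_0)\le-(\mu_1+\delta-A\theta_2^2)\,U_0.
\end{equation}

Next, fix $T>\sup_\Omega x_2$ and let $F_\eps(x)=x-\eps(T-x_2)e_2$. The gauge function $j$ of $\Omega$ is $\mathcal C^1$ away from the origin, and $\partial_2j\ge0$ on $\overline Y\cap\partial\Omega$. Hence $\max_{\overline Y}j\circ F_\eps\le1+o(\eps)$, and there is $\rho_\eps=1-o(\eps)$ such that $\rho_\eps F_\eps(\overline Y)\subset\Omega$. Let $U_\eps$ be the composition of a sufficiently fine mollification of $\psi_1$ with $\rho_\eps F_\eps$. For small $\eps$ we have $|DF_\eps\theta|^{2s}\ge1+s\eps\theta_2^2$, so Lemma \ref{diff} gives
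\begin{equation}\label{Ue}
\I_\theta(\one_\Omega U_\eps)\le-\mu_1\big(1+s\eps\theta_2^2-o(\eps)\big)U_\eps\quad\text{in }Y.
\end{equation}
Finally, let $U=U_\eps^{1-\alpha}U_0^\alpha$ with $\alpha=\mu_1s\eps/(2A)$. By the arithmetic-geometric mean inequality, \eqref{U0} and \eqref{Ue},
\[
\frac{\I_\theta(\one_\Omega U)}U\le(1-\alpha)\frac{\I_\theta(\one_\Omega U_\eps)}{U_\eps}+\alpha\frac{\I_\theta(\one_\Omega U_0)}{U_0}\le-\mu_1-\alpha\delta+o(\eps)<-\mu_1
\]
for small $\eps$. This contradicts Lemma \ref{crit}\,(ii).
\end{proof}

When $N\ge3$, a convex domain can have two skew diameters. We show that in a thin domain of this kind the values of an eigenfunction on the two diameters are not tied to each other.

\begin{proof}[Proof of Theorem \ref{T4}\,{\rm(iii)}]
\emph{Step 1: the domain.} Write $x=(x',x_N)$ and $q=x_1^2-x_2^2$. Set
\[
P=(x_N-q)^2+x_1^2x_2^2+\sum_{3\le i\le N-1}x_i^2,\qquad F=|x'|^2-1+\eta P,\qquad G=\{F<0\}.
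\]
The set $\{F\le0\}$ lies in the convex set $\{|x'|\le1,\ |x_N|\le1+\eta^{-1/2}\}$. On the latter set,
\[
D^2_{x'}F=2\,\mathrm{Id}+O(\eta^{1/2}),\qquad D_{x'}\partial_NF=O(\eta),\qquad\partial_N^2F=2\eta.
\]
We fix $\eta>0$ so small that $D^2F$ is positive definite there. Then $G$ is uniformly convex and has analytic boundary.

The closure of $G$ meets the cylinder $\{|x'|=1\}$ exactly at the four points $(\pm e_1,1)$ and $(\pm e_2,-1)$. In $\overline G$ we have
\[
P\le\eta^{-1}(1-|x'|^2),\qquad\big||x_N|-|q|\big|\le\sqrt P,\qquad0\le1-|q|\le1-q^2\le2(1-|x'|^2)+4P.
\]
Thus $(|x_N|-1)^2\le C(1-|x'|^2)$ in $\overline G$. For small $h>0$ it follows that
\begin{equation}\label{ell}
|x'|^2+h^2(x_N\mp1)^2<1\quad\text{in }G\cap\{\pm x_N\ge0\}.
\end{equation}
Our domain is $\Omega=\{(x',hx_N)\colon x\in G\}$, with $h$ small. Its chords
\[
S_+=\{(te_1,h)\colon|t|<1\},\qquad S_-=\{(te_2,-h)\colon|t|<1\}
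\]
both have length $2$.

\smallskip
\noindent\emph{Step 2: a family of supersolutions.} Let $\chi\colon\R\to[0,1]$ be smooth, with $\chi=1$ in $[1/4,\infty)$ and $\chi=0$ in $(-\infty,-1/4]$. For $a>0$ put
\[
\Phi_\pm(x)=\Phi\big(x',h(x_N\mp1)\big),\qquad\Psi=\chi(x_N)\Phi_++a\big(1-\chi(x_N)\big)\Phi_-.
\]
Write $\theta_h=(\theta',h\theta_N)$. We claim that, for all $(h,a)$ close to $(0,1)$,
\begin{equation}\label{super}
\I_\theta(\one_G\Psi)+\lambda|\theta_h|^{2s}\Psi\le0\quad\text{in }G,\text{ for every }\theta\in\mathbb S^{N-1}.
\end{equation}
We consider points with $x_N\ge0$; the other case is the same with $a\Phi_-$ in place of $\Phi_+$. By \eqref{ell} and Lemma \ref{ball},
\[
\I_\theta\Phi_+(x)\le-\lambda|\theta_h|^{2s}\Phi_+(x)-|\theta'|^{2s}\omega(r),\qquad r=\dist(0,x'+\R\theta').
\]
If the chord of $G$ through $x$ with direction $\theta$ lies in $\{x_N\ge1/4\}$, then $\one_G\Psi=\one_G\Phi_+$ on the line, and \eqref{super} follows.

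Otherwise the chord meets $\{|x_N|\le1/4\}$. As $(h,a)\to(0,1)$, the function $\Psi-\Phi_+=(1-\chi)(a\Phi_--\Phi_+)$ tends to zero uniformly in $\R^N$. It also tends to zero in $\mathcal C^2$ in a fixed neighborhood of $\overline G\cap\{x_N\ge0\}$. Indeed, it vanishes for $x_N\ge1/4$, and $|x'|\le1-c$ in $\overline G\cap\{|x_N|\le1/2\}$. Therefore the left-hand side of \eqref{super} is at most
\[
o(1)-\Big(|\theta'|^{2s}\omega(r)+\int_{x+\tau\theta\notin G}\Psi(x+\tau\theta)\,d\nu\Big),
\]
uniformly in $x$ and $\theta$.

It remains to see that the bracket has a positive lower bound for $(h,a)$ near $(0,1)$. Suppose that it tends to zero along a sequence with $(h,a)\to(0,1)$, and pass to a limit line. This line meets $\overline G\cap\{|x_N|\le1/4\}$, so it enters the open cylinder $\{|x'|<1\}$. Since $\Psi\to\phi(|x'|)$ locally uniformly, Fatou's lemma shows that its whole intersection with that cylinder lies in $\overline G$. Hence the line joins one of the points $(\pm e_1,1)$ to one of the points $(\pm e_2,-1)$. But then $\theta'\ne0$ and $r=1/\sqrt2$ in the limit, so the first term of the bracket stays away from zero. This contradiction proves \eqref{super}.

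\smallskip
\noindent\emph{Step 3: conclusion.} Fix a small $h$, and for $a$ near $1$ define $V_a(x',hx_N)=(\one_G\Psi)(x)$. This function is lower semicontinuous, and it is positive and smooth in $\Omega$. By \eqref{super}, $\M V_a+\lambda V_a\le0$ in $\Omega$. Moreover, $V_a=\phi(t)$ on $S_+$ and $V_a=a\phi(t)$ on $S_-$.

The upper semicontinuous function $\underline V_a=V_a\one_{S_+\cup S_-}$ is a subsolution of the same equation. On $S_\pm$ one uses the direction of the chord, and elsewhere $\underline V_a$ attains its minimum. Since $d\ge c(1-|t|)$ on $S_\pm$, the continuous function $v_0=\min\{V_a,Cd^s\}$ lies between $\underline V_a$ and $V_a$ when $C$ is large. By comparison,
\[
\underline V_a\le e^{(\lambda-\mu_1)t}\,T_tv_0\le V_a,\qquad t>0.
\]
By Theorem \ref{T3}\,(ii), $T_tv_0$ converges to a positive eigenfunction $\psi_a$. This forces $\mu_1=\lambda$, and $\psi_a$ takes the values $1$ and $a$ at the midpoints of $S_+$ and $S_-$. The functions $-\psi_a$ are thus pairwise non-proportional negative solutions to \eqref{eig}.
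\end{proof}

\end{document}
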